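\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Der}{\operatorname{Der}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{On the general position of curves with full tangency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N35 (primary), 14H10, 14J26 (secondary)}
\keywords{Enumerative geometry, Log K3 surfaces, Severi varieties.}

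\begin{document}

\begin{abstract}
Let $Z$ be a del Pezzo surface and $D$ a smooth anticanonical curve on it.
For a general pair $(Z,D)$, the rational curves with full tangency to $D$
were expected to be nodal and to have the least possible contact with each
other on $D$. We show that the second expectation is false for every pair,
and in particular for every smooth plane cubic. The same construction shows
that, in each positive genus, the Severi varieties of curves with full
tangency have unboundedly many irreducible components.

On the positive side, we prove the first expectation for all classes of degree
at most $3$ on the fibers of a conic bundle. For these classes, whose arithmetic
genera are unbounded, the log BPS numbers at primitive points are actual numbers
of curves.
\end{abstract}

\maketitle

\section{Introduction}

A virtual count tells us the number of curves only if we know how the curves,
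their multiple covers and their unions contribute. Local formulas for the
contributions come with genericity hypotheses, so one has to ask whether
these hypotheses hold when the ambient variety is general.

We study this question over $\CC$ for a \emph{del Pezzo pair} $(Z,D)$, that is,
a smooth del Pezzo surface with a smooth anticanonical curve. An integral curve
$C\ne D$ has \emph{full tangency} at $P$ if $C\cap D=\{P\}$ and $C$ has one branch
at $P$. If $C$ is also rational, it is called an \emph{$\bA^1$-curve}. The virtual
theory of $\bA^1$-curves is well developed. For example, Bousseau \cite{B}, using
work of Gr\"afnitz \cite{G}, proved Takahashi's conjecture that the log BPS
numbers of a plane cubic do not depend on the point of contact. Multiple covers
were treated in \cite{GPS}, and for unions we have the following.

\begin{proposition}[\cite{T}; see \cite{CGKT2} for stable log maps]
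Let $C_1$ and $C_2$ be immersed $\bA^1$-curves which meet $D$ at the same point
$P$, and assume that
\begin{equation}\label{eq_generic}
(C_1.C_2)_P=\min\{D.C_1,D.C_2\}.
\end{equation}
Then $C_1\cup C_2$ contributes $\min\{D.C_1,D.C_2\}$ to the genus $0$ relative
Gromov--Witten invariant with full tangency.
\end{proposition}

Choi, van Garrel, Katz and Takahashi formulated two expectations for a general
pair $(Z,D)$.
\begin{itemize}
\item[(N)] The $\bA^1$-curves are nodal, at least when the point of contact is
primitive (\cite[\S1.1]{CGKT1}).
\item[(G)] Distinct $\bA^1$-curves through the same point of $D$ satisfy
\eqref{eq_generic} (\cite[\S1.4]{CGKT2}).
\end{itemize}
Our main theorem says that (G) holds for no pair at all.

\begin{theorem}\label{thm_main}
Let $(Z,D)$ be any del Pezzo pair. Put $e=6$ if $Z$ is $\PP^2$ or its blow-up at
one point, and $e=2$ otherwise. For each even integer $n\geq6$ there are at least
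$n^2-19$ points $P\in D$ such that the following hold for every $k\geq1$.
\begin{enumerate}
\item There are $2^k$ immersed $\bA^1$-curves $C_I$ through $P$, indexed by
$I\in\{0,1\}^k$ and all of one class, with $D.C_I=63^ken$. If $I$ and $J$ first
differ in the $j$-th place, then
\[
(C_I.C_J)_P=D.C_I+7\cdot63^{j-1}n-1.
\]
\item There are $\binom{2k}{k}$ distinct immersed $\bA^1$-curves through $P$, all
of one class, which have branches with a common tangent at a common point of
$Z\setminus D$.
\end{enumerate}
\end{theorem}

\begin{example}
Take $Z=\PP^2$, $n=6$ and $k=1$. Every smooth cubic has two immersed
$\bA^1$-curves of degree $756$ whose intersection multiplicity at the point of
contact is $2309$, where \eqref{eq_generic} predicts $2268$. If we let $n$
grow, the excess grows linearly with the degree.
\end{example}

Let $V_g(\beta,P)\subset|\beta|$ be the closure of the set of curves of geometric
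genus $g$ with full tangency at $P$. The curves in Theorem \ref{thm_main} have
counterparts in every genus, and these make the Severi varieties highly
reducible.

\begin{theorem}\label{thm_severi}
Let $(Z,D)$ and $e$ be as above and let $g\geq1$. There is a point $P\in D$ such
that, for every $k\geq1$, some $V_g(\beta,P)$ with $D.\beta=3^ke(2g+6)$ has at
least $2^k$ irreducible components of dimension $g$.
\end{theorem}

In contrast, (N) is true in an infinite range. Recall that a point $P$ with
$(D.\beta)P\sim\beta|_D$ is \emph{$\beta$-primitive} if there is no decomposition
$\beta=\beta'+\beta''$ into nonzero effective classes with
$(D.\beta')P\sim\beta'|_D$.

\begin{theorem}\label{thm_nodal}
Let $\beta$ be a class of degree at most $3$ on the fibers of a conic bundle
$Z\to\PP^1$. If the del Pezzo pair $(Z,D)$ is general, then every $\bA^1$-curve of
class $\beta$ is smooth at its point of contact and has only nodes as
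singularities. In particular, if $P$ is $\beta$-primitive, the log BPS number
$m^P_\beta$ of \cite{CGKT1} is the number of $\bA^1$-curves of class $\beta$
through $P$.
\end{theorem}

This applies, for instance, to all classes of bidegree $(3,b)$ on
$\PP^1\times\PP^1$, which have arithmetic genus $2b-2$. The explicit studies in
\cite[\S4]{T} and \cite{CGKT1} concern plane curves of degree at most $4$ and
classes of arithmetic genus at most $2$. The model for (N) is Chen's theorem
\cite{C} on primitive classes on K3 surfaces. We do not settle (N) in general.
In particular, Theorem \ref{thm_nodal} gives nothing new for $\PP^2$.

The first two theorems come from \'etale morphisms which are not proper. Every
surface $Z\setminus D$ receives one from the complement of an Edwards curve
\cite{E} in $\PP^1\times\PP^1$. That complement has two fibrations by affine
conics, and one can take odd powers in the fibers of either. The two kinds of
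power maps do not commute, but they satisfy relations to first order along the
boundary.

Several ingredients are not new. Taking powers of solutions of a Pell equation
to obtain $\bA^1$-curves goes back to Lehmer \cite{L}; for the corresponding
\'etale maps see \cite{DP} and \cite{K}. Combining open immersions with finite
covers is a familiar device in the generalized Jacobian problem
(\cite{M}, \cite{DP}), and the triple cover of the plane is used in
\cite[\S4]{T}. Dedieu \cite{D} observed that self-maps of a K3 surface would give
extra components of its Severi varieties. The proof of Theorem \ref{thm_nodal}
is a normal sheaf count in the manner of \cite{AC}, carried out on a torus of
cross-ratios instead of $Z$.

The paper is organized as follows. The morphisms from Edwards pairs are
constructed in \S2, and the main theorem is proved in \S3. Theorems
\ref{thm_severi} and \ref{thm_nodal} are proved in \S4 and \S5.

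\section{\'Etale morphisms of del Pezzo pairs}

\subsection{Curves with full tangency}

We begin with a standard bound.

\begin{lemma}\label{lem_dim}
The curves of class $\beta$ and geometric genus $g$ with full tangency form a
family of dimension at most $g$. In particular, each class contains finitely
many $\bA^1$-curves.
\end{lemma}

\begin{proof}
Consider an irreducible family of such curves. After shrinking the base, we have
a smooth subvariety $B\subset|\beta|$, a smooth family $X\to B$ of
normalizations, and a morphism $\nu:X\to Z$ such that $\nu^{-1}(D)$ is supported
on a section. Let $\Omega$ be a $2$-form on $Z$ with divisor $-D$. Given
$\xi\in T_bB$, contract $\nu^*\Omega$ with local lifts of $\xi$ tangent to the
section, and restrict to $X_b$. We obtain a $1$-form, independent of the lifts,
with at most one simple pole. By the residue theorem it is holomorphic. It is
zero only if the first order deformation of the image curve is trivial, that
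is, only if $\xi=0$.
\end{proof}

\subsection{Admissible morphisms}

\begin{definition}
An \emph{admissible morphism} from a del Pezzo pair $(Z,D)$ to a del Pezzo pair
$(Z',D')$ is an \'etale morphism $\Phi:Z\setminus D\to Z'\setminus D'$ whose
extension $Z\dashrightarrow Z'$ maps $D$ birationally onto $D'$. We then identify
$D$ with $D'$. The \emph{index} of $\Phi$ is the multiplicity of $D$ in
$\Phi^*D'$.
\end{definition}

Admissible morphisms can be composed, and their indices multiply.

\begin{example}\label{ex_admissible}
(1) Let $(Y,D)$ be a del Pezzo pair and $Y\to Z$ a birational morphism to a
smooth surface. It contracts disjoint $(-1)$-curves, each meeting $D$ once.
Hence $(Z,D)$ is a del Pezzo pair, and the inverse map
$Z\setminus D\to Y\setminus D$ is admissible of index $1$.

(2) The double cover of $\PP^1\times\PP^1$ and the cyclic triple cover of $\PP^2$
branched along a smooth anticanonical curve are del Pezzo surfaces of degrees $4$
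and $3$. The reduced ramification curves are anticanonical, and the covering
maps are admissible of indices $2$ and $3$.
\end{example}

Let $\Phi$ be admissible of index $e$, and suppose that its extension is defined
at $P\in D$. Take local coordinates $(z,w)$ and $(z',w')$ centered at $P$ on the
two surfaces, such that $w$ and $w'$ define the boundaries and $z=z'$ on $D$. Then
\[
\Phi^*z'=z+O(w),\qquad \Phi^*w'=\tau(z)w^e(1+O(w))
\]
with $\tau(0)\neq0$.

\begin{lemma}\label{lem_image}
Let $C$ have full tangency at $P$, and suppose that near $P$ it is given by
$w=c(z)$ with $\ord c=n\geq2$. Then $C\to\Phi(C)$ is birational, and $\Phi(C)$ has
full tangency at $P$. Near $P$ it is given by
\[
w'=\tau(z')\,c(z')^e\bigl(1+O(z'^{\,n-1})\bigr).
\]
If $C$ is immersed, so is $\Phi(C)$.
\end{lemma}

\begin{proof}
The map $\Phi$ is defined on all of $C$, and $P$ is the only point of $C$ sent to
$D'$. On $C$ we have $z'=z+O(z^n)$, so $C\to\Phi(C)$ is an isomorphism over a
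neighborhood of $P$. The formula follows from $c(z)=c(z')(1+O(z'^{\,n-1}))$. The
last assertion holds since $\Phi$ is \'etale outside $D$.
\end{proof}

\subsection{Edwards pairs}

Let $x,y$ be coordinates on $\PP^1\times\PP^1$. The sections of $\cO(a,b)$ are
the forms of degree $a$ in $x$ and $b$ in $y$. For a smooth curve
$D\in|\cO(2,2)|$, write $A=\cO(1,0)|_D$ and $B=\cO(0,1)|_D$.

\begin{definition}
An \emph{Edwards pair} is $\PP^1\times\PP^1$ together with the curve
\[
F:=1-x^2-y^2+\lambda x^2y^2=0,\qquad\lambda\neq0,1.
\]
\end{definition}

\begin{lemma}\label{lem_edwards}
If $2A\sim2B$, then $(\PP^1\times\PP^1,D)$ is isomorphic to an Edwards pair.
\end{lemma}

\begin{proof}
The covering involution $\iota$ of $x:D\to\PP^1$ satisfies
$\iota^*B\sim2A-B\sim B$. So it acts on the $y$-line, and the action is nontrivial
since $(x,y)$ embeds $D$. The same holds with $x$ and $y$ exchanged. We may
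therefore assume that $D$ is invariant under $x\mapsto-x$ and $y\mapsto-y$. Its
equation is irreducible, so it is even in each variable. All four coefficients
are nonzero, for otherwise $D$ would be singular at a point with
$x,y\in\{0,\infty\}$. Rescaling gives the required form, and $\lambda\neq1$ by
irreducibility.
\end{proof}

\begin{proposition}\label{prop_cover}
Let $(Z,D)$ and $e$ be as in Theorem \ref{thm_main}. There exist an admissible
morphism $\Phi$ of index $e$ from an Edwards pair to $(Z,D)$ and a set
$E\subset D$ of at most $11$ points with the following properties.
\begin{enumerate}
\item The extension of $\Phi$ is defined at each $P\in D\setminus E$.
\item If $C$ is as in Lemma \ref{lem_image} and $P\notin E$, then the class of
$\Phi(C)$ depends only on $D.C$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $Z=\PP^1\times\PP^1$, embedded in $\PP^3$ as a quadric. Since $D$ is a
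smooth intersection of two quadrics, we can write $Z=\{q_0=0\}$ and
$D=\{q_0=q_1=0\}$, where $q_0=\sum_{i=1}^4x_i^2$, $q_1=\sum_{i=1}^4\mu_ix_i^2$ and
the $\mu_i$ are distinct. The double cover $\varpi:Y\to Z$ is given by
\[
Y=\{q_0=0,\ x_0^2=q_1\}\subset\PP^4.
\]
For $i=1,2$, the quadric $Q_i=\{x_0^2=q_1-\mu_iq_0\}$ contains $Y$ and has rank
$4$, and its vertex is not on $Y$. Its two pencils of planes cut out pencils of
conics on $Y$, with classes $\gamma_i$ and $\gamma_i'$ satisfying
$\gamma_i+\gamma_i'=-K_Y$. The reflection $x_0\mapsto-x_0$ exchanges the two
pencils and fixes $D$ pointwise. Hence
\[
2\gamma_i|_D\sim-K_Y|_D,\qquad \varpi_*\gamma_i=\cO(1,1).
\]
No plane lies in $Q_1\cap Q_2=Y$, so $\gamma_1$ differs from $\gamma_2$ and
$\gamma_2'$. Thus $\gamma_1.\gamma_2$ and $\gamma_1.\gamma_2'$ are positive. Their
sum is $2$, so $\gamma_1.\gamma_2=1$. It follows that $|\gamma_1|$ and
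$|\gamma_2|$ define a birational morphism $Y\to\PP^1\times\PP^1$, which contracts
four curves. Its target is an Edwards pair by Lemma \ref{lem_edwards}.

Let $\Phi$ be the inverse of this morphism followed by $\varpi$, and let $E$
consist of the four points blown up. If $C\in|\cO(a,b)|$ avoids $E$, it lifts to a
curve of class $a\gamma_1+b\gamma_2$. Its image has class $\cO(a+b,a+b)$, and
$2(a+b)=D.C$. This proves (2).

In the remaining cases we compose with further morphisms from Example
\ref{ex_admissible}, and add to $E$ the points blown up. If $K_Z^2\leq7$, then $Z$
is a blow-up of $\PP^1\times\PP^1$ in at most $7$ points. If $Z=\PP^2$, we pass
through its triple cover, which is a blow-up of $\PP^1\times\PP^1$ in $5$ points.
One more blow-up gives the last case. For curves which avoid $E$, these steps act
on classes by pullback or pushforward, so (2) persists.
\end{proof}

\section{Proof of the Main theorem}

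\subsection{Preparation}

Fix $\Phi$ and $E$ as in Proposition \ref{prop_cover}. We work on the Edwards
pair, and write $U$ for the complement of $D$. Call a point $P\in D$ \emph{good}
if $P\notin E$ and $x(P),y(P)\notin\{0,\infty\}$. At most $19$ points are not
good.

Write $x=X_1/X_0$, and regard $p=1-y^2$ and $q=1-\lambda y^2$ as binary quadratic
forms. Then $F=pX_0^2-qX_1^2$. For a positive odd integer $k$, the equality
\[
(\sqrt p\,X_0+\sqrt q\,X_1)^k=\sqrt p\,X_0'+\sqrt q\,X_1'
\]
defines forms $X_0'$ and $X_1'$ of bidegree $(k,k-1)$. Put
\[
f_k(x,y)=(X_1'/X_0',\,y).
\]
Since $F$ is symmetric, we can define $g_k$ by exchanging the roles of $x$ and $y$.

\begin{lemma}
The maps $f_k$ and $g_k$ are admissible endomorphisms of index $k$. They are
defined at every good point and induce the identity on $D$.
\end{lemma}

\begin{proof}
We have $pX_0'^2-qX_1'^2=F^k$, so $f_k$ is a morphism $U\to U$ over the $y$-line.
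Where $pq\neq0$, the function
\[
\rho=\frac{\sqrt p-\sqrt q\,x}{\sqrt p+\sqrt q\,x}
\]
identifies the fiber of $U$ with $\bG_m$, and $f_k$ is $\rho\mapsto\rho^k$. Where
$q=0$ or $p=0$, the fiber is an affine line with coordinate $x$ or $1/x$,
respectively, and $f_k$ multiplies this coordinate by $k$. So $f_k$ is \'etale.

At a good point we have $pq\ne0$. For a suitable choice of the square roots,
$(y,\rho)$ are local coordinates in which $D=\{\rho=0\}$. The other assertions
follow.
\end{proof}

Fix a good point $P$ and put $z=y-y(P)$. Let $\sigma$ be the function obtained
from $\rho$ by exchanging $x$ and $y$, with square roots chosen so that
$\sigma(P)=0$. Let $\tilde z$ be the function of $x$ which agrees with $z$ on $D$
near $P$. We have two coordinate systems centered at $P$, in which
\[
f_k(z,\rho)=(z,\rho^k),\qquad g_k(\tilde z,\sigma)=(\tilde z,\sigma^k).
\]
They are related by
\begin{equation}\label{eq_transition}
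\tilde z=z+\rho\,a(z,\rho),\qquad\sigma=\theta(z)\rho\,(1+O(\rho)).
\end{equation}
Here $a_0:=a(0,0)$ is nonzero, because $dx$ and $dy$ are independent. On $D$ we
have $F/\rho=4(1-y^2)$ and $F/\sigma=4(1-x^2)$. Therefore
\[
\theta=\frac{1-y^2}{1-x^2}\bigg|_D=\frac{(1-y^2)(1-\lambda y^2)}{(1-\lambda)y^2}.
\]
This is a rational function of degree $4$ in $y$. Hence
\begin{equation}\label{eq_theta}
\text{for $s\in\QQ\setminus\{0\}$, no branch of $\theta^s$ is constant modulo $z^5$.}
\end{equation}

\begin{lemma}\label{lem_section}
Let $n=2b+2\geq6$, and let $P$ be a good point with $nP\sim A+bB$. Then there is a
smooth rational curve $S\in|\cO(1,b)|$ with $S|_D=nP$.
\end{lemma}

\begin{proof}
Since $H^1(\cO(-1,b-2))=0$, there is a divisor $S\in|\cO(1,b)|$ with $S|_D=nP$. It
is the graph of a rational function of $y$, possibly together with fibers of $y$.
Such a fiber would be tangent to $D$ at $P$, which is impossible at a good point.
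\end{proof}

\subsection{Calculation}

In this subsection $C$ is a curve with full tangency at $P$, given near $P$ by
$\rho=c(z)$ with $\ord c=n\geq2$. Clearly $f_k(C)$ is given by $\rho=c(z)^k$.

\begin{lemma}\label{lem_g}
For odd $k\geq3$, the curve $g_k(C)$ is given by
\[
\rho=\theta(z)^{k-1}c(z)^k\bigl(1-ka_0c'(z)+O(z^n)\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{eq_transition}, on $C$ we have
$z=\tilde z-a_0c(\tilde z)+O(\tilde z^{n+1})$. So $C$ is given in the second
coordinate system by
\[
\sigma=\theta(\tilde z)c(\tilde z)\bigl(1-a_0c'(\tilde z)+O(\tilde z^n)\bigr).
\]
The map $g_k$ raises the right hand side to the $k$-th power. The new curve has
contact order $kn$ with $D$. Returning to the first coordinate system therefore
multiplies the right hand side by $\theta^{-1}(1+O(z^{kn-1}))$.
\end{proof}

\begin{corollary}\label{cor_relation}
Put $h_0=g_7\circ f_9$ and $h_1=f_3\circ g_3\circ f_7$. Then $h_0(C)$ and $h_1(C)$
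are given respectively by
\begin{align*}
\rho&=\theta^6c^{63}\bigl(1+O(z^{9n-1})\bigr),\\
\rho&=\theta^6c^{63}\bigl(1-9a_0(c^7)'+O(z^{7n})\bigr).
\end{align*}
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem_g} to the curves $\rho=c^9$ and $\rho=c^7$.
\end{proof}

\begin{corollary}\label{cor_word}
Let $h=\phi_k\circ\dots\circ\phi_1$ with $\phi_j\in\{f_3,g_3\}$, and put
\[
\mu(h)=2\sum_{j:\ \phi_j=g_3}3^{k-j}.
\]
Then, in the notation of Lemma \ref{lem_image}, the curve $\Phi(h(C))$ is near $P$
the graph of
\[
\tau\,\theta^{e\mu(h)}c^{3^ke}\bigl(1+O(z^{n-1})\bigr).
\]
Different words of length $k$ have different values of $\mu$.
\end{corollary}

\begin{proof}
The formula follows from Lemmas \ref{lem_g} and \ref{lem_image} by induction. The
word can be read off from the ternary expansion of $\mu(h)$.
\end{proof}

\subsection{Conclusion}

Let $n=2b+2\geq6$. There are $n^2$ points with $nP\sim A+bB$, and at least
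$n^2-19$ of them are good. Take such a point $P$, and let $S$ be the curve of
Lemma \ref{lem_section}. By Lemma \ref{lem_image}, any composition of power maps
followed by $\Phi$ sends $S$ to an immersed $\bA^1$-curve which is smooth at $P$.
By Proposition \ref{prop_cover}, the class of this curve depends only on the
index of the composition.

\smallskip
(1) For $I=(i_1,\dots,i_k)$, put
\[
C_I=\Phi\circ h_{i_k}\circ\dots\circ h_{i_1}(S).
\]
Then $D.C_I=63^ken$. If two curves are the graphs of functions $c_1$ and $c_2$ of
the same order $N$, their intersection multiplicity at $P$ is
\[
N+\ord(c_1/c_2-1).
\]
We call the second term the excess.

Suppose that $I$ and $J$ first differ in the $j$-th place. After $j-1$ steps we
have a single curve, of contact order $n'=63^{j-1}n$. By Corollary
\ref{cor_relation} and $a_0\neq0$, the $j$-th step gives two curves with excess
exactly $7n'-1$. Each later step, whether it is $h_0$ or $h_1$, has the form
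\[
c\longmapsto\theta^6c^{63}\bigl(1+O(z^{7n'})\bigr),
\]
so it leaves the excess unchanged. By Lemma \ref{lem_image} the same is true for
$\Phi$. This proves (1).

\smallskip
(2) Consider the $\binom{2k}{k}$ words $h$ with $k$ letters $f_3$ and $k$ letters
$g_3$. The curves $\Phi(h(S))$ are distinct by Corollary \ref{cor_word} and
\eqref{eq_theta}, since $n-1\geq5$.

Let $\Lambda=\{x=0\}\cap U$. We have $p\neq0$ on $\Lambda$, and the formula for
the second component of $g_3$ involves $x$ only through $x^2$. So there is a
rational function $r$ such that, along $\Lambda$,
\[
f_3(x,y)=\Bigl(\frac{3px+qx^3}{p+3qx^2},\,y\Bigr)\equiv(3x,y),
\qquad g_3(x,y)\equiv(x,r(y))
\]
modulo $x^2$. Thus $f_3$ and $g_3$ commute on the first infinitesimal
neighborhood of $\Lambda$. All our words therefore have the same value and the
same differential at each point of $\Lambda$. The curve $S$ meets $\{x=0\}$ since
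$b>0$, and it does so in $\Lambda$ since $x(P)\neq0$. This proves (2). \qed

\section{Curves of positive genus}

We prove Theorem \ref{thm_severi}, keeping the notation of \S3. Put $n=2g+6$.
Since $n^2>19$, there is a good point $P$ with $nP\sim2A+(g+1)B$. Since
$H^1(\cO(0,g-1))=0$, there is a form $G$ of bidegree $(2,g+1)$ which cuts out $nP$
on $D$. Let $W$ be the space of polynomials in $z=y-y(P)$ of degree less than $g$,
and put
\[
S_\ell=\{G+\ell F=0\},\qquad\ell\in W.
\]
Using $z$ and $F$ as coordinates at $P$, write
\[
G=G_0(z)+G_1(z)F+O(F^2),\qquad\ord G_0=n.
\]
If $G_1(0)+\ell(0)\neq0$, then $S_\ell$ is given near $P$ by
\begin{equation}\label{eq_family}
\rho=\frac{c_*(z)}{G_1(z)+\ell(z)}\bigl(1+O(z^n)\bigr),
\end{equation}
where $c_*$ has order $n$ and does not depend on $\ell$. The only base point of
the system is $P$. So by Bertini's theorem a general $S_\ell$ is smooth. It is
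connected because it is ample, and its genus is $g$.

Let $h$ be a word of length $k$ in $f_3$ and $g_3$. By Lemma \ref{lem_image} and
Proposition \ref{prop_cover}, the curves $\Phi(h(S_\ell))$ for general $\ell$
belong to $V_g(\beta,P)$, where $\beta$ is independent of $h$ and
$D.\beta=3^ken$. The map $\ell\mapsto\Phi(h(S_\ell))$ has finite fibers, since
$\Phi\circ h$ has finite fibers on $U$. By Lemma \ref{lem_dim}, the closure of its
image is an irreducible component $V_h$ of $V_g(\beta,P)$, of dimension $g$. It
remains to show the following.

\begin{lemma}
If $h$ and $h'$ are different words of length $k$, then $V_h\neq V_{h'}$.
\end{lemma}

\begin{proof}
Suppose that $V_h=V_{h'}$. Then for general $\ell$ there is an $\ell'$ with
$\Phi(h(S_\ell))=\Phi(h'(S_{\ell'}))$. Put $s=(\mu(h')-\mu(h))/3^k\neq0$ and fix a
branch of $\theta^s$. Corollary \ref{cor_word} and \eqref{eq_family} give
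\[
G_1+\ell'\equiv\zeta\theta^s(G_1+\ell)\pmod{z^{n-1}}
\]
for some $\zeta$ with $\zeta^{3^ke}=1$. For each $\zeta$, the elements $\ell$ for
which this congruence has a solution $\ell'\in W$ form an affine subspace of $W$.
So for one $\zeta$ this subspace is all of $W$. Taking differences, we obtain
$\theta^sW\subset W$ modulo $z^{2g+5}$. Applied to $z^{g-1}\in W$, this says that
$\theta^s$ is constant modulo $z^{g+6}$, contrary to \eqref{eq_theta}.
\end{proof}

\section{Bisections and trisections with full tangency}

We prove Theorem \ref{thm_nodal}. At a $\beta$-primitive point, $m^P_\beta$ is the
sum of the contributions of the $\bA^1$-curves of class $\beta$, and an immersed
one contributes $1$ (\cite[\S1.1 and Proposition 1.7(2)]{CGKT1}). A nodal curve is
smooth wherever it has one branch. So it suffices to prove nodality.

Let $\pi:Z\to\PP^1$ be the conic bundle, $C$ an $\bA^1$-curve of class $\beta$,
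and $m$ its degree over $\PP^1$. If $m\leq1$, then $C$ is smooth. We assume that
$m$ is $2$ or $3$, and write $\varphi:\PP^1\to\PP^1$ for the normalization of $C$
followed by $\pi$. The notation of \S3 and \S4 is no longer in force.

\subsection{Cross-ratios}

Del Pezzo pairs of a given type have $10-K_Z^2$ moduli. Call a pair
\emph{generic} if it is not defined over a field of smaller transcendence degree
over $\QQ$. For a fixed class, the assertion is a constructible condition on the
pair, so we may assume that $(Z,D)$ is generic.

Contracting a $(-1)$-curve preserves genericity. So we may also assume that $C$
meets both components of each of the $r=8-K_Z^2$ singular fibers. The pair is
defined over an algebraically closed field $K$ of transcendence degree $r+2$. By
Lemma \ref{lem_dim}, $C$ is defined over $K$ as well. From now on we work over $K$.

Since $m\leq3$, each singular fiber has a component whose intersection number
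with $C$ is $1$. Contract one such component in each singular fiber, to points
$P_1,\dots,P_r\in D$. We obtain a $\PP^1$-bundle $Z_0$ in which $C$ is still
embedded. On $Z_0$ we have
\begin{equation}\label{eq_contact}
C|_D=nP_0+P_1+\dots+P_r,
\end{equation}
where $P_0$ is the original point of contact. Put $b_i=\pi(P_i)$, and let
$a_1,\dots,a_4$ be the branch points of $D\to\PP^1$. Take a coordinate $t$ on the
base for which $a_1,a_2,a_3\in\QQ$.

\begin{lemma}\label{lem_basis}
The points $a_4,b_0,\dots,b_r$ form a transcendence basis of $K$. In particular,
the $a_j$ and $b_i$ are all distinct.
\end{lemma}

\begin{proof}
Let $K'\subset K$ be the algebraic closure of the field they generate. Then $D$
and the $P_i$ are defined over $K'$. Let $H$ be a section of $Z_0$ and put
$L=\cO(H)|_D$. The class of $C$ is $mH$ plus a multiple of a fiber. By
\eqref{eq_contact}, $L^{\otimes m}$ is defined over $K'$, and hence so is $L$.
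Since $H-D$ has degree $-1$ on the fibers, we have $\pi_*\cO(H)=\pi_*L$. So $Z_0$
and the embedding of $D$ are defined over $K'$, and so is $Z$. By genericity,
$K'=K$.
\end{proof}

Let $M$ be the smallest Galois extension of $K(t)$ containing the function fields
of $C$ and $D$. Let $\Gamma$ be its smooth projective curve and
$G\subset S_m\times\{\pm1\}$ its Galois group. In a coordinate on the generic
fiber, let $v_1,\dots,v_m\in M$ be the sheets of $C$, and $d_+,d_-\in M$ those of
$D$. For $i\neq j$, put
\[
\rho_i=\frac{v_i-d_+}{v_i-d_-},\qquad u_{ij}=\frac{\rho_i}{\rho_j}.
\]
The cross-ratios $u_{ij}$ do not depend on the coordinate, they are permuted by
$G$, and
\begin{equation}\label{eq_cross}
u_{ij}-1=\frac{(v_i-v_j)(d_+-d_-)}{(v_i-d_-)(v_j-d_+)}.
\end{equation}
For local computations we use a local trivialization of $Z_0$ in which all the
sheets are finite. Away from the points $b_i$, the functions $v_j-d_\pm$ are then
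units. So the zeros and poles of the cross-ratios lie over the $b_i$. Each
$u_{ij}$ takes the value $1$ over $a_1$ and is not identically $1$, so it is
nonconstant.

Let $\Sigma\subset\PP^1$ be the finite set of points over which some $u_{ij}$ takes
the value $0$, $\infty$ or a sixth root of unity.

\begin{lemma}
The set $\Sigma$ contains the $a_j$, the $b_i$, the branch points of $\varphi$,
and the images of the singular points of $C$.
\end{lemma}

\begin{proof}
Except for the $b_i$, this follows from \eqref{eq_cross}. Exactly one branch of
$C$ meets $D$ over $b_i$. If $\varphi$ is unramified over $b_i$, it follows that
some cross-ratio has a zero there. Otherwise, an element $\gamma$ of an inertia
group moves some sheet $v_j$. It fixes $d_\pm$, so $\rho_j/\gamma\rho_j$ is one of
the cross-ratios. Its value at the point is a sixth root of unity, since
$\gamma^6=1$.
\end{proof}

Thus $\Gamma\to\PP^1$ is unramified outside $\Sigma$. Let $\Gamma'$ be the smooth
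projective curve whose function field is generated by the $u_{ij}$. The map
$\Gamma\to\Gamma'$ is $G$-equivariant. So the part of its ramification divisor
which does not lie over $\Sigma$ is the pullback of an effective divisor $R$ on
$\PP^1\setminus\Sigma$. We may assume that $t=\infty$ lies neither in $\Sigma$ nor
in $R$.

Let $\Der K$ be the $K$-vector space of derivations of $K$. It has dimension
$r+2$. If $s\in M$ is a local parameter at a point of $\Gamma$, the extension of
$\delta\in\Der K$ to $M$ with $\delta s=0$ acts coefficientwise on expansions in
$K((s))$.

\begin{lemma}\label{lem_kernel}
Let $\Delta\subset\Der K$ be the subspace of derivations which have an extension
to $M$ killing every $u_{ij}$. Then $\dim\Delta\leq\deg R$.
\end{lemma}

\begin{proof}
Let $\delta\in\Delta$. The extension is unique, so it commutes with $G$ and
preserves $K(t)$. Let $\delta_0$ be the extension of $\delta$ with $\delta_0t=0$.
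Then $\xi=\delta-\delta_0=(\delta t)\,\partial_t$ is a rational vector field on
$\PP^1$, depending linearly on $\delta$.

Let $a\in\Sigma$. At some point over $a$, a nonconstant function killed by
$\delta$ has a zero. A root of this function is a formal local parameter in which
$\delta$ acts coefficientwise. So $\delta$ preserves the local ring at $a$ and its
maximal ideal. Applying this to $t-a$, we see that $\xi$ is regular at $a$ and
\begin{equation}\label{eq_pinned}
(\delta t)(a)=\delta a.
\end{equation}

The ideal of relations among the $u_{ij}$ is stable under the action of $\delta$
on coefficients. So $\Gamma'$ is defined over the field of constants of $\delta$
in $K$, and $\delta$ preserves all local rings of $\Gamma'$. Let $a\notin\Sigma$.
Take a point of $\Gamma$ over $a$, and a local parameter $s'$ at its image in
$\Gamma'$. Then $\delta s'$ is regular. So is $\delta_0s'$, since
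$\Gamma\to\PP^1$ is \'etale there. Hence $\xi(s')$ is regular, and the order of
the pole of $\xi$ at $a$ is at most the multiplicity of $R$.

Therefore $\xi$ lies in $H^0(T_{\PP^1}(R-a_1-a_2-a_3))$, which has dimension
$\deg R$. If $\xi=0$, then $\delta=0$ by \eqref{eq_pinned} and Lemma
\ref{lem_basis}.
\end{proof}

\subsection{Bisections}

Let $m=2$ and $u=u_{12}$. Every derivation of $K$ has an extension killing $u$,
so $\deg R\geq r+2$ by Lemma \ref{lem_kernel}.

The quadratic differential $(du/u)^2$ descends to $\PP^1$. It has at most double
poles at $b_0,\dots,b_r$. Its other poles are simple, and lie among the $a_j$ and
the two branch points of $\varphi$. So it has at most
\[
2(r+1)+6-4=2r+4
\]
zeros. On the other hand, it vanishes on $2R$. So all these estimates are
equalities. It follows that the branch points of $\varphi$ differ from the $a_j$
and the $b_i$, and that $du/u$ has no zero over $\Sigma$.

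Over $b_i$, the two sheets are unramified and only one of them meets $D$, so $C$
is smooth. Over any other point of $\Sigma$ we have $\ord(u-1)\leq1$. By
\eqref{eq_cross}, the sheets do not meet over the $a_j$, and elsewhere
$\ord(v_1-v_2)\leq1$. So $C$ is nodal.

\subsection{Trisections}

Let $m=3$. We first bound $R$ from above.

\begin{lemma}\label{lem_R}
We have $\deg R\leq r+1$.
\end{lemma}

\begin{proof}
Let $\Gamma_\circ$ and $\Gamma'_\circ$ be the complements of the zeros and poles
of the $u_{ij}$. Then $\Gamma'_\circ$ is the normalization of a curve in the torus
$\bG_m^3/\bG_m$, on which $S_3\times\{\pm1\}$ acts as the dihedral group of order
$12$. Since $C$ is irreducible, $G$ contains a rotation of order $3$. Hence every
nontrivial normal subgroup of $G$ contains a nontrivial rotation. Such a rotation
has finitely many fixed points, so $G$ acts faithfully on $\Gamma'$.

It follows that $\Gamma$ is the normalized pullback of the $G$-cover
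$\Gamma'\to\Gamma'/G$ by
\[
\psi:\PP^1=\Gamma/G\longrightarrow\Gamma'/G\cong\PP^1.
\]
Likewise $D$ is the normalized pullback of a connected double cover $D'$ of
$\Gamma'/G$. Put $k=\deg\psi$. Call a point of $\Gamma'/G$ a \emph{puncture} if it
is not in the image of $\Gamma'_\circ$. There is at least one puncture, and the
preimages of the punctures are among $b_0,\dots,b_r$.

Suppose first that, for some puncture $p'$, the cover $D'$ has two branch points
other than $p'$. For $a\in\PP^1$, let $\epsilon_a$ be the ramification index of
$\psi$ and $R_a$ the multiplicity of $R$. We always have
$R_a\leq\epsilon_a-1$. Over a branch point of $D'$ we have
\[
\epsilon_a-1\geq R_a+\lfloor\epsilon_a/2\rfloor.
\]
Indeed, $R_a=0$ if $a\in\Sigma$, and otherwise $R_a\leq\epsilon_a/2-1$. Over such
a point, $\epsilon_a$ is odd only if $a$ is one of $a_1,\dots,a_4$. The Hurwitz
formula for $\psi$ now gives
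\[
2k-2\geq\deg R+(k-r-1)+(k-2),
\]
where the second term comes from $p'$ and the third from the two branch points.
This is the assertion.

In the remaining case there is only one puncture, and $D'$ is branched at the
puncture and at one other point $a'$. All the $a_j$ lie over $a'$, so $k\geq4$.
Put $\kappa=-\chi(\Gamma_\circ)/|G|$ and $\kappa'=-\chi(\Gamma'_\circ)/|G|$, where
$\chi$ is the Euler characteristic. The Hurwitz formula for
$\Gamma_\circ\to\Gamma'_\circ$ gives
\begin{equation}\label{eq_kappa}
\deg R\leq\kappa-k\kappa'.
\end{equation}
We have
\[
\kappa\leq r-1+\sum(1-1/o),\qquad\kappa'=-1+\sum(1-1/o'),
\]
where $o,o'\in\{2,3,6\}$ run over the ramification indices at the branch points
of the $G$-covers $\Gamma_\circ\to\Gamma_\circ/G$ and
$\Gamma'_\circ\to\Gamma'_\circ/G$. Each term $1-1/o$ is at most half the combined
ramification of $D\to\PP^1$ and $\varphi$ over that point. Each of these two maps
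has total ramification $4$, so $\kappa\leq r+3$.

Moreover $\kappa'>0$. Otherwise $\Gamma'_\circ\cong\bG_m$, and its image would be
a translate of a one-dimensional subtorus invariant under a rotation of order
$3$, which is impossible.

If $\deg R\geq r+2$, then \eqref{eq_kappa} gives $0<\kappa'\leq1/4$. So
$\kappa'=1/6$, and the indices $o'$ are $2$, at $a'$, and $3$. The branch points
for $\Gamma_\circ$ are then the four $a_j$, with $o=2$, and at most two points of
total ramification of $\varphi$, with $o=3$. Hence $\kappa\leq r+7/3$, and
\eqref{eq_kappa} gives $\deg R\leq r+5/3$. This is a contradiction.
\end{proof}

For $\delta\in\Der K$, choose an extension to $M$ and define a rational $1$-form
on $\Gamma$ by
\[
\omega_\delta=\frac{\delta u_{12}}{u_{12}}\,\frac{du_{13}}{u_{13}}
-\frac{\delta u_{13}}{u_{13}}\,\frac{du_{12}}{u_{12}}.
\]
Two extensions differ by a vector field on $\Gamma$, so $\omega_\delta$ does not
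depend on the choice. It is alternating in the three sheets and is unchanged when
$d_+$ and $d_-$ are exchanged. Choosing the extension with $\delta u_{12}=0$, we
see that the kernel of the linear map $\delta\mapsto\omega_\delta$ is $\Delta$.

At a given point of $\Gamma$, we choose instead an extension which acts
coefficientwise. Then $\delta u_{ij}/u_{ij}$ is regular. So $\omega_\delta$ has at
most simple poles over the $b_i$, is regular elsewhere, and vanishes on the
pullback of $R$. Away from the $b_i$ we also obtain
\begin{equation}\label{eq_order}
\ord\omega_\delta\geq\ord(u_{ij}-1)+\ord(u_{ik}-1)-1
\qquad(\{i,j,k\}=\{1,2,3\}).
\end{equation}

Let $c_1,\dots,c_{2l}$ be the simple branch points of $\varphi$, where $l\leq2$.
Since $G$ acts on $\omega_\delta$ by the sign character of $S_3$, we can write
\begin{equation}\label{eq_omega}
\omega_\delta=
\frac{h_\delta(t)\,dt}{\prod_{i=0}^r(t-b_i)\,\sqrt{\prod_{j=1}^{2l}(t-c_j)}}
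\end{equation}
with $h_\delta\in K(t)$. By the bounds on the poles, $h_\delta$ is a polynomial of
degree at most $r+l-1$. It vanishes on $R$, and at any $c_j$ which is equal to one
of the $b_i$.

By Lemmas \ref{lem_kernel} and \ref{lem_R}, the $h_\delta$ form a space of
dimension at least $r+2-\deg R\geq1$. Hence $l=2$, and they are all the
polynomials of degree at most $r+1$ which vanish on $R$. In particular, we can fix
$\delta$ such that $h_\delta$ has no zero in $\Sigma$. It follows that $\varphi$
is simply branched and is unramified over the $b_i$. All inertia groups of
$\Gamma\to\PP^1$ have order at most $2$.

We now examine $C$ over each point $a\in\Sigma$, reading off
$\ord\omega_\delta$ from \eqref{eq_omega}.

\smallskip
(1) Let $a=b_i$. Then $\omega_\delta$ has a pole. If two sheets, say $v_1$ and
$v_2$, met over $a$, they would meet outside $D$, and $u_{12}$ would take the
value $1$. Then $\delta u_{12}/u_{12}$ would vanish and $du_{12}/u_{12}$ would be
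regular, so $\omega_\delta$ would be regular. Hence $C$ is smooth over $a$.

\smallskip
(2) Let $a=a_j$. Then $\ord\omega_\delta\leq1$, while \eqref{eq_cross} shows that
each $u_{ik}-1$ has order $1+\ord(v_i-v_k)$. By \eqref{eq_order}, no two sheets
meet. Hence $C$ is smooth over $a$.

\smallskip
(3) For any other $a\in\Sigma$, we have $\ord\omega_\delta=0$ and
$\ord(u_{ij}-1)=\ord(v_i-v_j)$. By \eqref{eq_order}, at most one pair of sheets
meets, and their difference has order $1$. The corresponding point of $C$ is
smooth if $a$ is a branch point of $\varphi$, and is a node otherwise.

\smallskip
Thus $C$ is nodal, and Theorem \ref{thm_nodal} is proved. \qed

\end{document}
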